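\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{convention}[equation]{Convention}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Qgr}{\operatorname{Qgr-}\!}
\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\sA}{\mathcal A}
\newcommand{\sB}{\mathcal B}
\newcommand{\sF}{\mathcal F}
\newcommand{\sI}{\mathcal I}
\newcommand{\sK}{\mathcal K}
\newcommand{\sL}{\mathcal L}
\newcommand{\sO}{\mathcal O}
\newcommand{\sS}{\mathcal S}
\newcommand{\mf}{\mathfrak}
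\newcommand{\wt}{\widetilde}

\title{Supports and coarse moduli of point modules on na\"ive blowups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A \emph{na\"ive blowup algebra} $S$ is built from a projective variety $X$, an automorphism of $X$, an invertible sheaf, and a $0$-dimensional subscheme $P$. A theorem of Nevins and Sierra says that $X$ is a coarse moduli space for the point modules of $S$, taken up to isomorphism in $\Qgr S$. We give a short proof, in which the support of a family of point modules is read off from one commutation identity. The proof applies when $P$ is a point, which is the setting of their main theorem, and more generally whenever $P$ is reduced. We show by example that their extension of the theorem to arbitrary nonreduced $P$ is false as formulated, and we prove two corrected versions that hold for every $P$.
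\end{abstract}

\maketitle

\section{Introduction}\label{INTRO}

Since the work of Artin, Tate and Van den Bergh \cite{ATV} on noncommutative projective planes, point modules have been the standard way to attach a commutative space to a noncommutative graded algebra. For a strongly noetherian connected graded algebra generated in degree one, they form a projective scheme \cite{AZ}, and the algebra maps to a twisted homogeneous coordinate ring of that scheme \cite{RZ}. For algebras that are merely noetherian this can fail. The first examples are due to Rogalski \cite{Ro}, and they belong to the class of \emph{na\"ive blowups} of Keeler, Rogalski and Stafford \cite{KRS,RS}. The points of a na\"ive blowup of a variety $X$ are in bijection with the closed points of $X$, yet no scheme of finite type represents their moduli functor. Nevins and Sierra \cite{NS1} explained the bijection by showing that $X$ is a \emph{coarse} moduli space.

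The purpose of this paper is to prove their theorem by a short and direct argument. We first fix notation. Let $\kk$ be an algebraically closed field, $X$ an integral projective $\kk$-scheme of dimension at least $2$, $\sigma$ an automorphism of $X$, and $\sL$ a $\sigma$-ample invertible sheaf. Let $P\subset X$ be a $0$-dimensional subscheme whose points have \emph{critically dense} orbits: each orbit is infinite and meets every proper closed subset of $X$ in a finite set. Write $\sF^\sigma:=\sigma^*\sF$, and put
\[
\sI_n:=\sI_P\sI_P^{\sigma}\cdots\sI_P^{\sigma^{n-1}},\qquad
\sL_n:=\sL\otimes\sL^\sigma\otimes\cdots\otimes\sL^{\sigma^{n-1}},\qquad
\sS_n:=\sI_n\sL_n .
\]
The na\"ive blowup algebra is $S:=\bigoplus_{n\ge0}H^0(X,\sS_n)$. As in \cite{NS1}, we assume that $S$ is generated in degree one.

Fix $\ell\ge 0$. For a commutative $\kk$-algebra $C$, let $S_C:=S\otimes_\kk C$, and let $F(C)$ be the set of \emph{embedded $\ell$-shifted point modules}: the graded quotients $M$ of the right module $(S_C)_{\ge\ell}$ such that $M_n$ is an invertible $C$-module for all $n\ge \ell$. Write $M\sim N$ if $M$ and $N$ are isomorphic in $\Qgr S_C$, the category of graded modules modulo torsion. Let $G$ be the fpqc sheaf associated to $C\mapsto F(C)/{\sim}$. A scheme is a \emph{coarse moduli space} for a functor, or \emph{corepresents} it, if it receives a morphism from the functor through which every morphism to a scheme factors uniquely.

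\begin{theorem}\label{ithm-main}
Suppose that $P$ is reduced. Then, for every $\ell\geq 0$, the variety $X$ is a coarse moduli space for $G$.
\end{theorem}

When $P$ is a point, this is the main theorem of Nevins and Sierra \cite[Theorem~1.3]{NS1}. We do not need $\ell$ to be large, $\sL$ to be sufficiently ample, or $\kk$ to be uncountable, and we impose no finiteness condition on test rings or target schemes. The proof also covers many nonreduced $P$; see Theorem~\ref{thm-coarse}.

In \cite[Theorem~7.4]{NS1} the same conclusion is asserted, for large $\ell$, for \emph{every} $0$-dimensional $P$ as above. We do not prove that assertion, because it is false.

\begin{theorem}\label{ithm-example}
Let $\kk$ be uncountable. There is a na\"ive blowup of $X=\PP^2$, generated in degree one and with $P$ supported at a single point, such that for every $\ell$ there is a nonconstant morphism $G\to\Aff^1$. In particular, $X$ does not corepresent $G$.
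\end{theorem}

The statement can be repaired either by allowing fewer base rings or by allowing more modules. Call a finitely generated graded $S_C$-module $M$ a \emph{family of points} if $M_n$ is invertible over $C$ for $n\gg0$. All shifts of point modules are of this kind. Let $H$ be the fpqc sheaf associated to the functor of families of points modulo $\sim$.

\begin{theorem}\label{ithm-general}
Let $P$ be arbitrary, not necessarily reduced.
\begin{enumerate}
\item For every $\ell\ge0$, the variety $X$ corepresents the functor $C\mapsto F(C)/{\sim}$ on reduced $\kk$-algebras.
\item The variety $X$ corepresents $H$.
\end{enumerate}
\end{theorem}

For targets of finite type, part (2) appears in \cite[Section~3]{NS2}, which builds on \cite{NS1}. Our proof does not use either paper.

Let us compare the two proofs of Theorem~\ref{ithm-main}. The main task is to construct the morphism $G\to X$. Nevins and Sierra do this by constructing towers of point schemes for $S$ and for the bimodule algebra $\bigoplus\sS_n$, studying their limits as stacks, and identifying the limits by means of relative regularity and artinian test rings. We use none of this. A point module gives linear functionals on the graded pieces of $S$, as in \cite{ATV}. Associativity forces two consecutive functionals to satisfy the identity \eqref{rankone} below, and that identity displays the homogeneous coordinates of a point of $X$. The only result on na\"ive blowups that the proof uses is a vanishing theorem of Rogalski and Stafford. The fine moduli stack, which is the other subject of \cite{NS1}, plays no role here.

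For the universal property we keep an idea from \cite[Section~7]{NS1}: blowups of $X$ carry point modules, and their exceptional fibres can be contracted because $X$ is smooth along the orbits of $P$. We apply it to one local ring at a time. The use of point modules over the local rings of $X$ goes back to \cite{KRS}. The product of fields in Proposition~\ref{prop-descend} is a standard device in descent theory; compare \cite{BM}.

Sections~\ref{BACKGROUND}--\ref{COARSE} prove Theorems~\ref{ithm-main} and~\ref{ithm-general}. Section~\ref{EXAMPLE} contains the example and is not needed for those proofs.

\section{Background}\label{BACKGROUND}

In this section we set up notation and recall the facts on regularity and on tails that we need.

\begin{convention}
Schemes are over $\kk$, and $C$ is an arbitrary commutative $\kk$-algebra. We fix a very ample sheaf $\sO_X(1)$, put $W:=H^0(X,\sO_X(1))$, and regard $X$ as a closed subscheme of the space $\PP$ of rank one quotients of $W$.
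\end{convention}

For $0\le a\le b$, let $\sS_{a,b}:=\sS_{b-a}^{\sigma^a}$ and $S_{a,b}:=H^0(X,\sS_{a,b})$. We identify $S_{a,b}$ with $S_{b-a}$ by pulling back along $\sigma^a$. The multiplication of $S$ is then induced by the $\sO_X$-linear maps $\sS_{a,b}\otimes\sS_{b,c}\to\sS_{a,c}$, and a graded module $M$ has action maps $M_a\otimes S_{a,b}\to M_b$. Generation in degree one gives $S_{a,b}S_{b,c}=S_{a,c}$.

\begin{theorem}[{\cite[Theorem~3.1]{RS}}]\label{thm-RS}
For every coherent sheaf $\sF$ on $X$, we have $H^i(X,\sF\otimes\sS_n)=0$ for all $i>0$ and $n\gg0$.
\end{theorem}

A coherent sheaf $\sA$ is \emph{$m$-regular} if $H^i(\sA(m-i))=0$ for all $i>0$. Applying Theorem~\ref{thm-RS} to the finitely many sheaves $\sO_X(-1-i)^{\sigma^{-a}}$ with $1\le i\le\dim X$, we find:
\begin{equation}\label{regular}
\text{for each $a$, the sheaf $\sS_{a,b}$ is $(-1)$-regular for all $b\gg a$.}
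\end{equation}
By Mumford's theorem \cite[Lecture~14]{Mu}, a $0$-regular sheaf $\sF$ on $\PP$ is globally generated, and $W\otimes H^0(\sF)\to H^0(\sF(1))$ is surjective. We use it in the following well-known form.

\begin{lemma}\label{lem-presentation}
Let $\sA$ be a $(-1)$-regular sheaf on $X$ and let $E:=H^0(\sA(-1))$. Then $\sA$ is globally generated and $W\otimes E\to H^0(\sA)$ is surjective. If $Q$ is the kernel of this map, the natural sequence
\[ Q\otimes\sO_\PP\to E\otimes\sO_\PP(1)\to\sA\to0 \]
of sheaves on $\PP$ is exact.
\end{lemma}

\begin{proof}
Mumford's theorem for $\sA(-1)$ gives the first assertions, together with an exact sequence $0\to\sK\to E\otimes\sO_\PP\to\sA(-1)\to0$. Its long exact sequences show that $\sK$ is $1$-regular. So $\sK(1)$ is generated by $H^0(\sK(1))=Q$.
\end{proof}

A graded module is \emph{torsion} if it is a direct limit of right bounded modules.

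\begin{lemma}\label{lem-tails}
Families of points $M$ and $N$ over $C$ satisfy $M\sim N$ if and only if $M_{\ge n}\cong N_{\ge n}$ for some $n$.
\end{lemma}

\begin{proof}
One direction is clear. For the other, truncate so that $M$ and $N$ are generated in a single degree and have invertible components from that degree on. Then they have no torsion. An isomorphism in $\Qgr S_C$ is therefore given by an injection $M'\to N$, where $M'\subseteq M$, such that $M/M'$ and the cokernel are torsion. These two modules are finitely generated, so they vanish in large degree.
\end{proof}

Schemes are fpqc sheaves. Hence a morphism from $G$ to a scheme $Y$ is the same as a natural transformation $\nu:F\to Y$ that is \emph{invariant}, meaning that $\nu(M)=\nu(N)$ whenever $M\sim N$. The same holds for $H$. Since $F$ is a Zariski sheaf, we may also evaluate $F$ and $\nu$ on schemes that are not affine.

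\section{Supports of point modules}\label{SUPPORTS}

In this section we attach to each family of points over $C$ a point of $X(C)$. We begin with a statement about commutative geometry.

\begin{defn}
A \emph{functional} on a coherent sheaf $\sA$ is a surjection $\alpha:H^0(X,\sA)\otimes C\to\Lambda$ onto an invertible $C$-module. A point $y\in X(C)$ is a \emph{support} of $\alpha$ if $\alpha$ factors through the evaluation map $H^0(X,\sA)\otimes C\to y^*\sA$.
\end{defn}

\begin{lemma}\label{lem-key}
Let $\alpha$ and $\beta$ be functionals, over $C$, on $(-1)$-regular sheaves $\sA$ and $\sB$.
\begin{enumerate}
\item The functional $\alpha$ has at most one support.
\item If $\alpha\otimes\beta$ vanishes on the kernel of $H^0(\sA)\otimes H^0(\sB)\to H^0(\sA\otimes\sB)$, then $\alpha$ and $\beta$ have a common support.
\end{enumerate}
\end{lemma}

\begin{proof}
We work Zariski-locally on $\Spec C$; for (2) this is permitted by (1). So we assume that $\alpha$ and $\beta$ take values in $C$. Let $E$ and $Q$ be as in Lemma~\ref{lem-presentation}.

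(1) Locally, a support $y$ is given by a surjection $\eta:W\otimes C\to C$, and then $\alpha(we)=\eta(w)\mu(e)$ for some linear map $\mu:E\to C$. The products $we$ span $H^0(\sA)$, so $\mu(E)$ generates the unit ideal. Thus $\ker\eta=\{w:\alpha(wE)=0\}$, and $\alpha$ determines $y$.

(2) Localizing further and rescaling $\beta$, choose $w_0\in W$ and $e_0\in H^0(\sB(-1))$ with $\beta(w_0e_0)=1$. For $w\in W$ and $e\in E$, the tensors $we\otimes w_0e_0$ and $w_0e\otimes we_0$ have the same image in $H^0(\sA\otimes\sB)$. Therefore
\begin{equation}\label{rankone}
\alpha(we)=\eta(w)\,\mu(e),\qquad\text{where }\ \eta(w):=\beta(we_0)\ \text{ and }\ \mu(e):=\alpha(w_0e).
\end{equation}
As $\eta(w_0)=1$, the map $\eta$ defines a point $y\in\PP(C)$. By Lemma~\ref{lem-presentation}, $y^*\sA$ is the quotient of $E\otimes C$ by the elements $\sum\eta(w_i)e_i$ with $\sum w_i\otimes e_i\in Q$, and evaluation sends $we$ to the class of $\eta(w)e$. The map $\mu$ kills these relations, since
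\[ \textstyle\sum\eta(w_i)\mu(e_i)=\alpha\bigl(\sum w_ie_i\bigr)=0. \]
So $\alpha$ factors through a surjection $y^*\sA\to C$. The ideal of $X$ in $\PP$ annihilates $\sA$, so its pullback annihilates $C$. Hence $y\in X(C)$, and $y$ is a support of $\alpha$.

By symmetry $\beta$ also has a support. As in (1), that point is given by $w\mapsto\beta(we_0)$, so it is $y$.
\end{proof}

Now let $M$ be a family of points over $C$. Call a pair $(a,b)$, with $0\le a<b$, \emph{admissible} for $M$ if $\sS_{a,b}$ is $(-1)$-regular, $M_a$ is invertible, and for all $n\ge b$ the module $M_n$ is invertible and equals $M_aS_{a,n}$. For such a pair, the action on $M$ is a functional on $\sS_{a,b}$:
\[ \lambda_{a,b}:S_{a,b}\otimes C\to\Hom_C(M_a,M_b). \]
By \eqref{regular}, for every large $a$ the pair $(a,b)$ is admissible for all $b\gg a$. Likewise, if $(a,b)$ is admissible, then so is $(b,c)$ for all $c\gg b$.

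\begin{proposition}\label{prop-support}
Let $M$ and $N$ be families of points over $C$.
\begin{enumerate}
\item The functionals $\lambda_{a,b}$, for $(a,b)$ admissible for $M$, all have the same support $\Phi(M)\in X(C)$. The formation of $\Phi(M)$ commutes with base change.
\item If $M\sim N$, then $\Phi(M)=\Phi(N)$.
\item If $C$ is local and $\Phi(M)=\Phi(N)$, then $M\sim N$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $(a,b)$ and $(b,c)$ be admissible. By associativity, $\lambda_{b,c}(t)\circ\lambda_{a,b}(s)$ depends only on $st\in S_{a,c}$. So Lemma~\ref{lem-key} shows that $\lambda_{a,b}$ and $\lambda_{b,c}$ have the same support. Given admissible pairs $(a,b)$ and $(a',b')$, choose $c\gg b,b'$ and $d\gg c$, and apply this along the chain $(a,b)$, $(b,c)$, $(c,d)$, $(b',c)$, $(a',b')$. Base change preserves admissible pairs and supports.

(2) This follows from Lemma~\ref{lem-tails}, as we may compute $\Phi$ using large $a$.

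(3) Let $y:=\Phi(M)$, and let $x\in X$ be the image of the closed point. The points of $P$ have infinite orbits, so we may choose $a$ large with $\sigma^i(x)\notin P$ for all $i\ge a$. Then $y^*\sS_{a,b}$ is invertible for all $b\geq a$. Choose $b_0$ so that $(a,b)$ is admissible for both $M$ and $N$ when $b\ge b_0$. For such $b$, the surjection $y^*\sS_{a,b}\to\Hom_C(M_a,M_b)$ is an isomorphism, so $\ker\lambda_{a,b}$ is the kernel of evaluation at $y$. A generator of $M_a\cong C$ thus exhibits $M_{\ge b_0}$ as the quotient of $\bigoplus_{b\ge b_0}S_{a,b}\otimes C$ by a submodule that depends only on $y$. The same is true of $N_{\ge b_0}$.
\end{proof}

In particular, $\Phi$ defines morphisms $G\to X$ and $H\to X$. An element $M\in F(C)$ is the truncation of a cyclic module $\wt M=S_C/\ker((S_C)_{\ge\ell}\to M)$. The pair $(0,n)$ is admissible for $\wt M$ as soon as $n>\ell$ and $\sS_n$ is $(-1)$-regular. Therefore, for all $n$ beyond a bound independent of $C$ and $M$,
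\begin{equation}\label{quotient}
\text{the map $S_n\otimes C\to M_n$ factors through a surjection $\Phi(M)^*\sS_n\to M_n$,}
\end{equation}
and this property characterizes $\Phi(M)$.

\section{Blowing up local rings}\label{BLOWUPS}

In this section we construct point modules over blowups of the local rings of $X$.

Let $x\in X$ be any point, closed or not. Only finitely many $\sigma^i(x)$ lie in $P$, so the stalk $(\sI_n)_x$ is a fixed ideal $J_x\subseteq\sO_{X,x}$ for $n\gg0$. Let
\[ \pi_x:B_x\to\Spec\sO_{X,x} \]
be the blowup of $J_x$; we also write $\pi_x$ for the composite map to $X$. The scheme $B_x$ is integral, and it is proper, birational and surjective over $\Spec\sO_{X,x}$. If $J_x$ is the unit ideal, then $B_x=\Spec\sO_{X,x}$. Otherwise the orbit of $x$ is dense, so it meets the smooth locus of $X$, and hence $x$ is a smooth point. In either case,
\begin{equation}\label{functions}
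H^0(B_x,\sO_{B_x})=\sO_{X,x}.
\end{equation}

\begin{lemma}\label{lem-family}
Let $M^x_n\subseteq\pi_x^*\sL_n$ be the subsheaf generated by $S_n$. Then $M^x:=\bigoplus_{n\ge\ell}M^x_n$ is an element of $F(B_x)$, and $\Phi(M^x)=\pi_x$.
\end{lemma}

\begin{proof}
Multiplication of sections makes $M^x$ a quotient module of $S_{\ge\ell}\otimes\sO_{B_x}$. For $n\gg0$ the sheaf $\sS_n$ is globally generated, so $M^x_n=J_x\cdot\pi_x^*\sL_n$. This is an invertible quotient of $\pi_x^*\sS_n$. For any $m\le n$ we have $S_n=S_mS_{m,n}$, so $M^x_m$ is locally a factor of an invertible ideal, and is therefore invertible too. The last assertion follows from \eqref{quotient}.
\end{proof}

The next lemma is the only place where the scheme structure of $P$ matters.

\begin{lemma}\label{lem-lift}
Let $C$ be local, let $M\in F(C)$, and let $x$ be the image of the closed point under $\Phi(M)$. Suppose that $J_x=\mf c^s$, where $s\ge0$ and $\mf c$ is generated by a regular sequence $u_1,\dots,u_d$. Then $\Phi(M)$ factors through $\pi_x$.
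\end{lemma}

\begin{proof}
The point $\Phi(M)$ makes $C$ an $\sO_{X,x}$-algebra, so we may assume that $s>0$. By \eqref{quotient} there is an $\sO_{X,x}$-linear map $q:\mf c^s\to C$ whose image generates $C$. Reordering the $u_i$ and rescaling $q$, we may assume that $q(u_1h)=1$ for some monomial $h$ of degree $s-1$ in the $u_i$. Then in $C$ we have
\[ u_i=u_i\,q(u_1h)=u_1\,q(u_ih). \]
So $t_i\mapsto q(u_ih)$ defines an $\sO_{X,x}$-algebra map $\sO_{X,x}[t_2,\dots,t_d]/(u_i-u_1t_i)\to C$. Since the $u_i$ form a regular sequence, the source is an affine chart of the blowup of $\mf c$ \cite[Appendix~A.6]{Fu}, which is also the blowup of $\mf c^s$.
\end{proof}

\section{The universal property}\label{COARSE}

In this section we prove Theorems~\ref{ithm-main} and~\ref{ithm-general}. We first construct the required morphism out of $X$, with no restriction on $P$.

\begin{proposition}\label{prop-descend}
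Let $Y$ be a scheme and let $\nu:F\to Y$ be an invariant natural transformation, defined at least on reduced algebras. There is a unique morphism $g:X\to Y$ such that $\nu(M^x)=g\pi_x$ for all $x\in X$.
\end{proposition}

\begin{proof}
We first define $g$ on points. By Lemma~\ref{lem-family}, each $x\in X$ is the image of $\Phi(N^x)$ for some field $\kappa_x$ and some $N^x\in F(\kappa_x)$. By Proposition~\ref{prop-support}(3), any two such modules become equivalent over a common extension field. So the image $g(x)$ of $\nu(N^x)$ depends only on $x$. By construction, $\nu(M)=g\Phi(M)$ as maps of sets for every $M$.

Next we show that $g$ is continuous. Let $Z\subseteq Y$ be closed. The set
\[ g^{-1}(Z)\cap\Spec\sO_{X,x}=\pi_x\bigl(\nu(M^x)^{-1}(Z)\bigr) \]
is closed in $\Spec\sO_{X,x}$ for each $x$, because $B_x$ is proper over it. Thus $g^{-1}(Z)$ is stable under specialization. Now let $C:=\prod_{x\in X}\kappa_x$. Each $S_n$ is finite-dimensional, so the modules $N_n:=\prod_xN^x_n$ form an element $N\in F(C)$, and $\Phi(N):\Spec C\to X$ is surjective. Hence $g^{-1}(Z)$ is the image of the closed subset $\nu(N)^{-1}(Z)$ of $\Spec C$. The image of a quasi-compact morphism is closed if it is stable under specialization \cite[Lemma~II.4.5]{Ha}. So $g^{-1}(Z)$ is closed.

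Finally we define $g$ on functions. The morphisms $\nu(M^x)$ all restrict to the same morphism $\theta:\Spec\kk(X)\to Y$ at the generic point. Let $f$ be a function on an open set $U\subseteq Y$, and let $x\in g^{-1}(U)$. Then $\nu(M^x)$ maps $B_x$ into $U$, and \eqref{functions} gives $\theta^*f=\nu(M^x)^*f\in\sO_{X,x}$. This germ vanishes at $x$ if $f$ vanishes at $g(x)$. So $\theta^*$ makes $g$ a morphism of schemes with $g\pi_x=\nu(M^x)$. These equations determine $g$ both on points and on functions.
\end{proof}

Suppose that $C$ is local, that $\nu(M)$ is defined, and that $\Phi(M)=\pi_x b$ for some $b\in B_x(C)$. Then $M\sim b^*M^x$ by Proposition~\ref{prop-support}(3), and so
\begin{equation}\label{agree}
\nu(M)=\nu(M^x)\,b=g\pi_xb=g\Phi(M).
\end{equation}

\begin{theorem}\label{thm-coarse}
Suppose that each $J_x$ is a power of an ideal generated by a regular sequence. Then, for every $\ell\ge0$, the morphism $\Phi:G\to X$ makes $X$ a coarse moduli space for $G$.
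\end{theorem}

\begin{proof}
Let $\nu:F\to Y$ be invariant. By Proposition~\ref{prop-descend} there is only one candidate $g$ for a factorization $\nu=g\Phi$. The equality $\nu(M)=g\Phi(M)$ of morphisms $\Spec C\to Y$ may be checked on the local rings of $C$, where it follows from Lemma~\ref{lem-lift} and \eqref{agree}.
\end{proof}

If $P$ is reduced, then each proper ideal $J_x$ is a power of the maximal ideal at a smooth point. This proves Theorem~\ref{ithm-main}. The hypothesis of Theorem~\ref{thm-coarse} also holds if $P$ is a local complete intersection whose points lie on distinct orbits.

\begin{proof}[Proof of Theorem~\ref{ithm-general}]
In both parts, let $\nu$ be an invariant transformation to a scheme $Y$. Proposition~\ref{prop-descend}, applied to $\nu|_F$, gives the only candidate $g$.

(1) Two morphisms from a reduced scheme are equal if they agree on an extension of each residue field. So we may assume that $C$ is a field over which $\Phi(M)$ lifts to some $B_x$. Then \eqref{agree} applies.

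(2) The argument just given shows that $\nu(M)=g\Phi(M)$ for every family of points over a reduced ring. Let $M$ be a family over an arbitrary $C$. We may assume that $C$ is local, so that $\Phi(M)$ is the composite of a local morphism $y:\Spec C\to\Spec\sO_{X,x}$ with the canonical map $\iota:\Spec\sO_{X,x}\to X$. Choose $a\geq 0$ with $\sigma^i(x)\notin P$ for $i\ge a$, and let
\[ T:=\bigoplus_{b\ge a}S_{a,b}\,\sO_{X,x}\subseteq\bigoplus_{b\ge a}(\sS_{a,b})_x . \]
This is a cyclic module over $S\otimes\sO_{X,x}$, and $T_b=(\sS_{a,b})_x$ is invertible for $b\gg a$. Thus $T$ is a family of points over a reduced ring, with $\Phi(T)=\iota$. By Proposition~\ref{prop-support}(3) we have $M\sim y^*T$, and so $\nu(M)=\nu(T)y=g\iota y=g\Phi(M)$.
\end{proof}

\section{A nonreduced counterexample}\label{EXAMPLE}

In this section we prove Theorem~\ref{ithm-example}. By \eqref{quotient}, a point module gives a point of $\Proj\Sym\sS_n$. We choose $P$ so that this scheme has an embedded point, and we show that a nilpotent function supported there is invariant.

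Let $X:=\PP^2$, $\sigma:=\operatorname{diag}(1,c_1,c_2)$ and $z:=(1:1:1)$, where $c_1,c_2\in\kk$ are algebraically independent over the prime field. The orbit of $z$ is critically dense (cf.\ \cite{Ro}). Indeed, choose a real valuation of $\kk$ whose values at $c_1$ and $c_2$ are linearly independent over $\mathbb Q$. For $|n|\gg0$, a given nonzero polynomial evaluated at $(c_1^n,c_2^n)$ has a unique term of least value, so it does not vanish.

Let $u,v$ be affine coordinates centred at $z$. In $R:=\sO_{X,z}$, put
\[ J':=(u^6,\,u^5v,\,uv^5,\,v^6),\qquad j:=u^3v^3,\qquad J:=J'+(j), \]
and let $P$ be the subscheme supported at $z$ with ideal $J$. Take $\sL$ so ample that $\sS_1$ is globally generated and $S$ is generated in degree one \cite[Propositions~3.18 and~3.19]{RS}. We will use the identities
\begin{gather}
u^2j=v^2\cdot u^5v,\qquad v^2j=u^2\cdot uv^5,\label{id1}\\
uv\cdot u^6=u^2\cdot u^5v,\quad uv\cdot u^5v=v^2\cdot u^6,\quad uv\cdot uv^5=u^2\cdot v^6,\quad uv\cdot v^6=v^2\cdot uv^5.\label{id2}
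\end{gather}

Fix $\ell$, fix $n\geq1$ for which \eqref{quotient} holds, and let $V:=\Proj\Sym\sS_n$. Then \eqref{quotient} defines a natural transformation $\rho:F\to V$ lifting $\Phi$. Trivialize $\sL_n$ near $z$, so that $(\sS_n)_z=J$. For a local ring $C$, a point of $V(C)$ whose closed point lies over $z$ consists of a local homomorphism $R\to C$ and an $R$-linear map $q:J\to C$ whose image generates $C$, up to scaling. Let $p\in V$ be the closed point given by $J\to J/(J'+(u,v)J)=\kk$. The $C$-point is \emph{centred at $p$}, that is, its closed point maps to $p$, exactly when $q(J')\subseteq\mf m_C$.

\begin{lemma}\label{lem-socle}
If $q$ is centred at $p$, then $u^2=v^2=0$ in $C$, and $uv\cdot q'(J')=0$ for every $R$-linear map $q':J\to C$.
\end{lemma}

\begin{proof}
Scale so that $q(j)=1$. By \eqref{id1}, in $C$ we have $u^2=v^2q(u^5v)$ and $v^2=u^2q(uv^5)$. Both values of $q$ lie in $\mf m_C$, so $u^2=v^2=0$. By \eqref{id2} we have $uvJ'\subseteq(u^2,v^2)J$, which gives the second assertion.
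\end{proof}

\begin{proof}[Proof of Theorem~\ref{ithm-example}]
Apply Lemma~\ref{lem-socle} to the tautological point over $\sO_{V,p}$. The maximal ideal of this ring is generated by $u$, $v$ and $q(J')$, so it annihilates $uv$. The germ $uv$ therefore extends by zero to a global function $f$ on $V$ that vanishes on the open subscheme $V\smallsetminus\{p\}$. At a point of $V$ with values in a local ring $C$, the value of $f$ is $uv\in C$ if the point is centred at $p$, and is $0$ otherwise.

We claim that $\nu:=f\rho:F\to\Aff^1$ is invariant. Let $M\sim N$ in $F(C)$; we may assume that $C$ is local. By Proposition~\ref{prop-support}(2), $\rho(M)$ and $\rho(N)$ lie over the same point of $X(C)$. If both or neither are centred at $p$, then $\nu(M)=\nu(N)$. Suppose that $\rho(M)$ is centred at $p$ and $\rho(N)$ is not. Then $\rho(N)$ is given by a map $q':J\to C$ such that $q'(J')$ contains a unit. Lemma~\ref{lem-socle} gives $uv=0$ in $C$, so $\nu(M)=0=\nu(N)$. This proves the claim.

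It remains to see that $\nu$ is not constant. Let $C:=R/(u^2,v^2)$. Inspecting monomials gives $(J':j)=(u^2,v^2)$, so $J/J'\cong C$. Let $M$ be the quotient of the $S\otimes R$-module $\bigoplus_{m\ge0}(\sS_m)_z$ with components
\[ M_0=C,\qquad M_m=J(\sL_m)_z/J'(\sL_m)_z\cong C\quad(m\ge1). \]
Each $\sS_m$ is globally generated, so $M$ is a quotient of $S_C$, and $M_{\ge\ell}\in F(C)$. The point $\rho(M_{\ge\ell})$ is given by $J\to J/J'$, and is centred at $p$. Hence $\nu(M_{\ge\ell})=uv$, a nonzero nilpotent element of $C$.

Every morphism $X\to\Aff^1$ is constant, so $\nu$ does not factor through any morphism $G\to X$.
\end{proof}

The example uses an artinian test ring and a target of finite type, so finiteness hypotheses do not rule it out. The step of \cite{NS1} that fails is the last one in the proof of Proposition~7.3. There, a morphism from a point scheme that is constant on each fibre over $X$ is deduced to factor through $X$. Smoothness of $X$ justifies this on the component birational to $X$, but a point scheme can have further nilpotent functions, such as $f$ above.

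\end{document}
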